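# Square-root singularity in the optical response of a disordered metal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical and perturbative studies suggest that the AC conductivity of the three-dimensional Anderson metal behaves as $\sigma(0)+C\omega^\alpha$ with $\alpha=1/2$. We prove that a singularity at least this strong, and of the predicted sign, is present throughout the metallic phase. Any such law has $\alpha\le 1/2$ and $C>0$, and the current autocorrelation cannot decay faster than $t^{-3/2}$. The result holds on the infinite lattice, for box disorder of any width combined with a Lorentzian component of almost any width, however small. The proof rests on an exact flow equation and an entropy estimate, and uses no small parameter.

---

The response of a disordered conductor to a slowly oscillating field is a basic problem of transport theory. In a metal, however, the leading frequency dependence is an interference effect on a diverging length scale, which makes it hard to control. Using the Chebyshev technique of [2], Weiße, Schubert and Fehske [1] computed $\sigma(\omega)$ on clusters of up to $100^3$ sites and fitted it to $\sigma(0)+C\omega^\alpha$. Periodic and antiperiodic samples gave $\alpha\approx1/2$ at weak disorder and $\alpha\approx1/3$ at the transition, as predicted by perturbation theory [3] and scaling [4]. Open samples behaved differently.

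Rigorous results are scarcer. In the insulator there is an upper bound of Mott type [5]. For weak box disorder, recent preprints report purely absolutely continuous spectrum [6] and diffusion with a finite positive DC conductivity [7], but no law for the approach to that value. We know of no proof that the metallic singularity exists. The system considered here is the Anderson model [8] on $\mathbb Z^3$,

$$H=-\sum_{\langle ij\rangle}(c_i^\dagger c_j+c_j^\dagger c_i)+\sum_iV_i\,c_i^\dagger c_i,\qquad V_i=\epsilon_i+\gamma\ell_i, \tag{1}$$

viewed as a one-particle operator. The $\epsilon_i$ are uniform on $[-W/2,W/2]$, the $\ell_i$ have density $1/[\pi(1+\ell^2)]$, and all are independent. For $W=0$ this is Lloyd's model [9], which numerically has the same transition as the box model [10].

The aim of this paper is to prove the inequality $\alpha\le1/2$ wherever (1) is a metal, however close it is to the transition. The proof needs $\gamma>0$, and it does not give the reverse inequality.

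To fix the linear response quantities, let $X$ be multiplication by $x_1$, $J=i[H,X]$ and $\mathcal T(M)=\mathbb E\,M_{00}$. The matrix element density is the positive measure $j$, of mass 2, with $\iint g_1(u)g_2(v)\,dj=\mathcal T[g_1(H)Jg_2(H)J]$. With $f$ the Fermi function, the optical conductivity is the measure [11]

$$\int g\,d\sigma=\iint g(u-v)\,\frac{f(v)-f(u)}{u-v}\,dj(u,v),$$

normalised as in [1]. Let $L_\eta(u)=\eta/[\pi(u^2+\eta^2)]$, and let $\mathcal C(t)=\int\cos(\omega t)\,d\sigma$ be the current autocorrelation. Put

$$\sigma_\eta=\int L_{2\eta}\,d\sigma=\frac1\pi\int_0^\infty e^{-2\eta t}\,\mathcal C(t)\,dt,\qquad \sigma(0)=\limsup_{\eta\to0}\sigma_\eta . \tag{2}$$

With $G=(H-E-i\eta)^{-1}$, the Kubo–Greenwood conductivity at a sharp energy is

$$\Sigma(E,\eta,\gamma)=\eta^2\,\mathbb E\sum_xx_1^2|G_{0x}|^2=\mathcal T[J\,{\rm Im}G\,J\,{\rm Im}G].$$

The two are related by

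$$\sigma_\eta=F(\eta,\gamma)+O(\eta),\qquad F(\eta,\gamma)=\pi^{-2}\int(-f'(E))\,\Sigma(E,\eta,\gamma)\,dE. \tag{3}$$

Indeed, with $\omega=u-v$, the probability density $L_\eta(E-u)L_\eta(E-v)/L_{2\eta}(\omega)$ has mean $(u+v)/2$ and variance $\eta^2+\omega^2/4$. The uniform law between $u$ and $v$ has the same mean and a smaller variance. The two averages of $-f'$ therefore differ by at most $\|f'''\|_\infty(\eta^2+\omega^2/4)$. Multiplying by $L_{2\eta}(\omega)$ and integrating against $j$ gives (3).

Our method converts the broadening $\eta$ into Lorentzian disorder. Such flows are familiar in random matrix theory [12]. The network with conductances $|G_{ab}|^2$ is central to [6], and [7] derives an analogue of (8) below for box disorder, with an error term. For related exact properties of Lorentzian disorder see [9,13,14]. The new ingredient here is a lower bound on the loss term in (8).

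Since $H$ is real, $G$ is symmetric and $\eta GG^*={\rm Im}\,G$ entrywise. Define

$$P_{ab}=|G_{ab}|^2,\quad m_a={\rm Im}\,G_{aa}=\eta\sum_bP_{ab},\quad \kappa_{ab}=\frac{P_{ab}}{m_am_b},\quad \xi_a=\frac{\eta}{m_a}\sum_bP_{ab}(b_1-a_1).$$

Thus $\xi_a$ is the mean displacement of the wave emitted at $a$. The symbol $\overline\sum$ denotes the expected sum over all site indices but one. By translation invariance it does not matter which index is held fixed. We write $\|M\|_2^2=\overline\sum|M_{ab}|^2$.

Mark by a prime the result of replacing $V_l$ by $V_l+v$, and let $\delta\Phi=\Phi'-\Phi$. Then

$$\delta G_{ab}=-\tau G_{al}G_{lb},\qquad \tau=(v^{-1}+G_{ll})^{-1}.$$

Lorentzian noise has jump measure $\nu=dv/(\pi v^2)$. In the variable $u=v^{-1}+{\rm Re}\,G_{ll}$ we have $\tau=1/(u+im_l)$ and $\nu=du/\pi$. Hence

$$|\tau|\le\frac1{m_l},\quad {\rm Im}\,\tau=-m_l|\tau|^2,\quad {\rm p.v.}\!\int\tau\,d\nu=-i,\quad\int\tau^2d\nu=0,\quad\int|\tau|^2d\nu=\frac1{m_l}. \tag{4}$$

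In particular $m_a'\le m_a(1+\kappa_{al})$.

Let a dot denote $-d/d\eta$ with the sum of $\eta$ and the Lorentzian width held fixed. Dynkin's formula reads

$$(\mathbb E\,\Phi)^{\displaystyle\cdot}=\mathbb E\,\mathcal D\Phi,\qquad \mathcal D\Phi=\sum_l{\rm p.v.}\!\int\delta\Phi\,d\nu-\partial_\eta\Phi. \tag{5}$$

For smooth $\phi$ one has the chain rule

$$\mathcal D\phi(\Phi)=\nabla\phi\cdot\mathcal D\Phi+\sum_l\int\big[\phi(\Phi')-\phi(\Phi)-\nabla\phi\cdot\delta\Phi\big]\,d\nu. \tag{6}$$

We apply (5) to smooth functions of finitely many $G_{ab}$, $(GJG^*)_{ab}$ and $\xi_a$. For $\eta$ bounded away from zero, the Combes–Thomas estimate [15] gives $|G_{ab}|\le Ce^{-c|a-b|}$ uniformly in the potential, also with sites deleted. It also bounds $G_{al}/G_{ll}$, which for $a\ne l$ is a sum of resolvent entries with $l$ deleted, and hence $P_{al}/m_l\le|G_{al}/G_{ll}|^2/\eta$. Our observables are therefore bounded, and their oscillation and first two derivatives in $V_l$ decay exponentially in $l$. Formula (5) follows, for any initial potential, by adding the noise in a finite box and enlarging the box. Differential inequalities below are meant in integrated form.

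From (4) and $\partial_\eta G=iG^2$ we obtain

$$\mathcal DG=0,\qquad \mathcal DP_{ab}=\sum_l\frac{P_{al}P_{lb}}{m_l}. \tag{7}$$

The first identity is Lloyd's theorem. It shows that $\bar m=\mathbb E\,m_0>0$ is constant along the flow.

Take $\varphi_x=x_1$ or $\varphi_x=e^{ikx_1}$, and expand $\varphi_a-\varphi_b=(\varphi_a-\varphi_l)-(\varphi_b-\varphi_l)$ in (7). The two squares cancel the derivative of the prefactor $\eta^2$, leaving

$$\Big(\eta^2\overline\sum P_{ab}|\varphi_a-\varphi_b|^2\Big)^{\displaystyle\cdot}=-2\,\mathbb E\,\frac1{m_0}\Big|\eta\sum_bP_{0b}(\varphi_b-\varphi_0)\Big|^2. \tag{8}$$

In particular $\dot\Sigma=-2B$, where $B=\mathbb E\,m_0\xi_0^2$, and $\Sigma(E,\eta,\gamma)\le\Sigma(E,\eta+\gamma,0)\le2/(\eta+\gamma)^2$. On the line where the Lorentzian width is $\gamma-\eta$, the conductivity thus decreases to a limit $\Sigma_0(E,\gamma)$ as $\eta\to0$, and

$$\Delta(\eta):=\Sigma(E,\eta,\gamma-\eta)-\Sigma_0(E,\gamma)=2\int_0^\eta B(y)\,dy. \tag{9}$$

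To differentiate once more, introduce the Hermitian operator $A=GJG^*$. Since $GJG=i[X,G]$, we have $A=i[X,G]U$ with the unitary $U=1-2i\eta G^*$. Hence

$$A_{la}=i(l_1-a_1)G_{la}+2\eta\sum_x(l_1-x_1)G_{lx}\bar G_{xa},\qquad A_{ll}=-2m_l\xi_l,\qquad\eta^2\|A\|_2^2=\Sigma. \tag{10}$$

By (7), $\mathcal D(m_a\xi_a)=\sum_lP_{al}\xi_l$. For the function $(m_a\xi_a)^2/m_a$, the bracket in (6) equals $m_a'(\delta\xi_a)^2$. Expanding the square and using (10) and ${\rm Im}\,\tau=-m_l|\tau|^2$ gives

$$m_a'\,\delta\xi_a=\eta\sum_x|G'_{ax}|^2(x_1-a_1-\xi_a)={\rm Re}\big(\tau G_{al}\tilde A_{la}\big),\qquad\tilde A_{la}=A_{la}-i\xi_aG_{la}+i\xi_l\bar G_{la}.$$

Now use (4), the bound on $m_a'$, and $|\overline\sum P_{al}\xi_a\xi_l|\le B/\eta$. This yields

$$\dot B\ge Q-\frac{2B}\eta,\qquad Q=\frac12\overline\sum\frac{\kappa_{al}}{1+\kappa_{al}}|\tilde A_{la}|^2,\qquad\|\tilde A-A\|_2\le2\sqrt{B/\eta}. \tag{11}$$

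Multiply the first inequality, at resolution $y$, by $y(\eta-y)$ and integrate by parts over $(0,\eta)$. The boundary term vanishes along a sequence $y\to0$ because $B$ is integrable. We get $\int_0^\eta y(\eta-y)Q\,dy\le3\eta\int_0^\eta B\,dy$, and so

$$\Delta(\eta)\ge\frac13\int_0^{\eta/2}y\,Q(y)\,dy. \tag{12}$$

These relations hold at every energy, and they allow us to examine the predicted law in the metal. For given $W$ and $\gamma$, call $E$ *metallic* if:

- **(M1)** the variables ${\rm Im}\,G_{00}(E+i\eta)$, $0<\eta\le1$, are uniformly integrable;
- **(M2)** $\liminf_{\eta\to0}\eta\,\mathbb E\sum_{|x_1|\ge r_0/\sqrt\eta}|G_{0x}(E+i\eta)|^2>0$ for some $r_0>0$.

Condition (M1) holds at almost every energy of an interval where the spectrum is almost surely purely absolutely continuous. There the boundary value has mean $\lim_{\eta\to0}\mathbb E\,{\rm Im}\,G_{00}$, so Scheffé's lemma gives convergence in $L^1$. Condition (M2) says that a positive fraction of the wave spreads diffusively.

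**Theorem 1.** *Fix $W\ge0$, a temperature $T>0$ and a chemical potential $\mu$. For almost every $\gamma>0$ for which the metallic energies have positive Lebesgue measure, $0<\sigma(0)<\infty$ and*

$$\limsup_{\eta\to0}\frac{\sigma_\eta-\sigma(0)}{\sqrt\eta}>0. \tag{13}$$

*Consequently:*

*(a) If $\sigma$ has a density $\sigma(0)+C|\omega|^\alpha+o(|\omega|^\alpha)$ near zero, with $\alpha>0$ and $C\ne0$, then $\alpha\le1/2$ and $C>0$.*

*(b) $\liminf_{t\to\infty}t^{3/2}\mathcal C(t)<0$.*

This follows from a statement at a sharp Fermi energy, which has no exceptional values of $\gamma$.

**Theorem 2.** *Let $W\ge0$, $\gamma>0$, and let $E$ be metallic. Then $\Sigma_0>0$ and*

$$\liminf_{h\to0}\frac1{\log(1/h)}\int_h^\gamma\frac{\Delta(\eta)}{\sqrt\eta}\,\frac{d\eta}\eta>0. \tag{14}$$

*Moreover, for each $\alpha>1/2$ we have $\Delta(\eta)\ge\eta^\alpha$ for all sufficiently small $\eta$.*

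**Proof of Theorem 2.** By (11) and (12), the task is to show that $G$ and $A$ have substantial weight on the same pairs of sites.

All quantities are taken at resolution $\eta$ and Lorentzian width $\gamma-\eta$, with $\eta$ small. Constants never depend on $\eta$. Fix $s\in(0,1)$, and let $\langle g\rangle$ be the mean of $g$ over $[h,h^s]$ with respect to $d\eta/\eta$. Limits of such means refer to $h\to0$. We have $\langle\eta\dot g\rangle\to0$ for bounded $g$, and $\langle\eta B\rangle\to0$ by (9).

We use two measures, on pairs and on triples of sites:

$$\Pi_1[g]=\eta\overline\sum P_{ab}\,g(a,b),\qquad\Pi_2[g]=\eta^2\overline\sum\frac{P_{al}P_{lb}}{m_l}\,g(a,l,b).$$

Both have mass $\bar m$. The $(a,l)$ and $(l,b)$ marginals of $\Pi_2$ equal $\Pi_1$.

*Step 1: the hypotheses hold along the flow.* By $\mathcal DG=0$, the variable $m_0$ at resolution $\eta+\varepsilon$ and width $\gamma-\eta$ is a conditional expectation of $m_0$ at resolution $\varepsilon$ and width $\gamma$. Jensen's inequality and the limit $\varepsilon\to0$ transfer (M1), so

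$$\lim_{r\to\infty}\sup_\eta\Pi_1\{m_a>r\}=0. \tag{15}$$

Next let $\Phi_k(\eta,\gamma)=\eta^2\|[e^{ikX},G]\|_2^2$ at width $\gamma$. Then

$$\Phi_k(\eta,\gamma)\le\Phi_k(2\eta,\gamma-\eta)\le4\,\Phi_k(\eta,\gamma-\eta).$$

The first inequality follows from (8). The second holds because doubling $\eta$ multiplies the commutator on both sides by the contraction $(H-E-i\eta)(H-E-2i\eta)^{-1}$. Put $z_{ab}=\sqrt\eta\,(a_1-b_1)$. Since $z^2/(1+z^2)=\int_0^\infty e^{-k}(1-\cos kz)\,dk$, condition (M2) gives

$$\Sigma\ge\Pi_1\Big[\frac{z^2}{1+z^2}\Big]\ge c_1>0. \tag{16}$$

In particular $\Sigma_0\ge c_1$.

*Step 2: $\kappa$ is typically small.* We claim that

$$\Pi_1[\log(1+\kappa)]\le C,\qquad\big\langle\Pi_1\{\kappa>p\}\big\rangle\to0\quad\text{for every }p>0. \tag{17}$$

For the first claim, vary $V_a$ alone. The weights $\eta P_{ab}/m_a$ do not change, and they sum to one over $b$. Write $\tau=(1-e^{-2i\vartheta})/(2im_a)$ with $0<\vartheta<\pi$, so that $m_a'|dv|=d\vartheta$. Then

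$$\frac1{\kappa'_{ab}}=\frac{m_a}{P_{ab}}\big(m_b-{\rm Im}(\tau G_{ab}^2)\big)={\rm const}+\tfrac12\cos2(\vartheta-\vartheta_0).$$

This is nonnegative for all $\vartheta$, so it is at least $\cos^2(\vartheta-\vartheta_0)$. Thus $\int m_a'\log(1+\kappa'_{ab})\,dv\le C$. The claim follows because $V_a$ has a uniformly bounded density.

For the second claim, (4) and (6) give

$$\eta\Big(\mathbb E\frac1{1+m_0}\Big)^{\displaystyle\cdot}=\eta\overline\sum\int\frac{(\delta m_a)^2\,d\nu}{(1+m_a)^2(1+m_a')}\ge\Pi_1\Big[\frac{m_a}{2(1+m_a)^3}\,\frac\kappa{1+\kappa}\Big].$$

The mean of the left side tends to zero. This proves the claim on the set $1/r\le m_a\le r$. The complement has arbitrarily small measure for large $r$, by (15) and $\Pi_1\{m_a<1/r\}\le1/r$.

*Step 3: two steps of the wave are comparable to one.* Let $Y=\kappa_{ab}/\kappa_{al}$ and $\theta(p)=\Pi_2\{Y<p\}$. We claim that

$$\lim_{p\to0}\ \limsup_{h\to0}\ \langle\theta(p)\rangle=0. \tag{18}$$

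The argument borrows from the entropy method for random walks [16]. Summing over $l$ shows that, for any covariant set $\mathcal B$ of pairs,

$$\Pi_2[Y\,1_{\mathcal B}(a,b)]\le\Pi_1(\mathcal B). \tag{19}$$

Put $S=\Pi_1[\log P_{ab}]$. Then $|S|\le C\log(1/\eta)$. The upper bound follows from $P\le\eta^{-2}$. The lower bound follows from $P\log P\ge P\log\rho-\rho$ with $\rho=\sqrt\eta\,e^{-\eta|a-b|^2}$, since $\Sigma$ is bounded.

For $\phi(w)=(|w|^2+\varepsilon)\log(|w|^2+\varepsilon)$ on $\mathbb C$, the Hessian is at most $2\log(|w|^2+\varepsilon)+6$. The bracket in (6) is therefore at most

$$|\delta w|^2\big[\log(|w|^2+|\delta w|^2+\varepsilon)+4\big].$$

Apply this to $w=G_{ab}$, use (4), let $\varepsilon\downarrow0$ by monotone convergence, and sum over $b$. We obtain

$$\eta\dot S\le-S+\Pi_2\Big[\log\Big(P_{ab}+\frac{P_{al}P_{lb}}{m_l^2}\Big)\Big]+4\bar m.$$

The argument of the logarithm equals $P_{al}(m_b/m_l)(Y+\kappa_{lb})$. The first factor contributes $S$, and the second contributes zero by symmetry. Hence

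$$\eta\dot S\le\Pi_2[\log(Y+\kappa_{lb})]+4\bar m.$$

The mean of the left side is bounded. The positive part of the logarithm is at most $Y+\log(1+\kappa_{lb})$, whose integral is bounded by (17) and (19). So the integral of the negative part has bounded mean. For $p<1/2$, Markov's inequality gives

$$\langle\theta(p)\rangle\le\big\langle\Pi_1\{\kappa>p\}\big\rangle+\frac{C}{\log(1/(2p))},$$

which proves (18).

*Step 4: the same comparison holds for a truncated current kernel.* Define

$$N=\sqrt\eta\,A,\qquad\Omega=\eta\overline\sum|G_{ab}||N_{ab}|,\qquad K_{bx}=\frac{iz_{bx}}{1+z_{bx}^2}\,G_{bx},\qquad R=2\eta KG^*.$$

The overlap $\Omega$ is at most $\sqrt{\bar m\Sigma}$. Clearly $|K_{bx}|\le|G_{bx}|/2$. The formula $z/(1+z^2)=\int_0^\infty e^{-k}\sin(kz)\,dk$ expresses $K$ through unitary conjugates of $G$ with total weight one, so $\|K\|\le1/\eta$. It follows that

$$|R_{bl}|\le\sqrt{m_bm_l},\qquad\eta\sum_b|R_{bl}|^2\le4m_l. \tag{20}$$

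Take the scalar product of $KU=K-iR$ with $N=i\sqrt\eta\,[X,G]U$. Unitarity and (16) give

$$\eta\overline\sum|R_{bl}||N_{bl}|\ge c_1-\Omega/2. \tag{21}$$

Let $\Pi_R$ be the measure on triples with weights $\eta^2P_{al}|R_{bl}|^2/m_l$. Its $(l,b)$ marginal has weights $\eta|R_{bl}|^2$, and its $(a,l)$ marginal is at most $4\Pi_1$. We claim that for $p,q\in(0,1)$,

$$\Pi_R\{Y<pq/2\ \text{ or }\ (a,b)\in\mathcal B\}\le8\theta(p)+\frac8p\,\theta(q)+\frac8{pq}\,\Pi_1(\mathcal B). \tag{22}$$

Fix $a$, and group the sites $l$ by the power of two $\lambda$ with $\lambda\le\kappa_{al}<2\lambda$. Let $\chi$ be the indicator of $\{x:\kappa_{ax}\ge p\lambda\}$, and $\psi$ that of $\{b:\kappa_{ab}<pq\lambda\text{ or }(a,b)\in\mathcal B\}$. The left side of (22) is at most $\eta^2\overline\sum m_a\kappa_{al}\|\psi Re_l\|^2$, and

$$\|\psi Re_l\|^2\le8\|(1-\chi)G^*e_l\|^2+8\eta^2\|\psi K\chi G^*e_l\|^2.$$

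The first term contributes at most $8\theta(p)$. In the second, bound $\kappa_{al}$ by $2\lambda$, extend the sum to all $l$, and use $\|G^*\|\le1/\eta$. One group then contributes at most

$$4\eta^2\lambda m_a\sum_{x,b}P_{xb}\,\chi(x)\psi(b).$$

If $\chi(x)\psi(b)=1$, then $\kappa_{ab}<q\kappa_{ax}$ or $(a,b)\in\mathcal B$. The values of $\lambda$ with $\chi(x)=1$ sum to at most $2\kappa_{ax}/p$. The total is therefore at most $(8/p)\,\Pi_2\{Y<q\text{ or }(a,b)\in\mathcal B\}$. Now (19) gives (22).

*Step 5: the flow creates overlap.* We show that

$$\liminf_{h\to0}\,\langle\Omega\rangle>0. \tag{23}$$

From $A=GJG^*$ we have

$$\delta N_{ba}=-\tau G_{bl}N_{la}-\bar\tau N_{bl}\bar G_{la}+|\tau|^2G_{bl}N_{ll}\bar G_{la},\qquad\mathcal DN=-\frac N{2\eta}-2\sqrt\eta\,G\xi G^*, \tag{24}$$

where $\xi$ acts by multiplication. Put $Z_{ba}=G_{ba}N_{ba}$. By (4),

$$|\mathcal DZ_{ba}|\le|G_{ba}||\mathcal DN_{ba}|+\sum_l\frac{P_{al}}{m_l}\Big(|Z_{bl}|+2\sqrt\eta\,|\xi_l|P_{bl}\Big).$$

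Since $\|G\xi G^*\|_2\le\eta^{-3/2}\sqrt B$, this gives $\eta^2\overline\sum|\mathcal DZ|\le\frac32\Omega+4\sqrt{\bar m\eta B}$.

Apply (6) to $\phi(Z)=(|Z|^2+\varepsilon^2)^{1/2}$. This is the Euclidean length of $(Z,\varepsilon)$, so the bracket is at least $(\delta Z^\perp)^2/(2\phi(Z'))$. Here $\delta Z^\perp={\rm Im}(e^{-i\arg Z}\delta Z)$, with $\arg0=0$. Letting $\varepsilon\downarrow0$ and then summing over sites, we find

$$\eta\dot\Omega\ge\mathcal P-3\Omega-4\sqrt{\bar m\eta B},\qquad\mathcal P=\eta^2\overline\sum\int\frac{(\delta Z_{ba}^\perp)^2}{2|Z'_{ba}|}\,d\nu. \tag{25}$$

Choose $M\ge1$ with $(4\bar m+2\gamma^{-2})/M\le c_1/2$, and set $\Lambda=M\sqrt{2/(pq)}$. Call a triple *good* if

1. $|R_{bl}|/M\le|N_{bl}|\le M|R_{bl}|$;
2. $|G_{bl}|\le|N_{bl}|/(25\Lambda)$;
3. $|N_{la}|\le|G_{la}|$ and $|N_{ll}|\le m_l$;
4. $Y\ge pq/2$ and $|N_{ba}|\le|G_{ba}|$.

Pairs violating condition 1 contribute at most $c_1/2$ to (21). So condition 1 holds on a set of $\Pi_R$-measure at least $(c_1-\Omega)/(2M)$. Within this set, condition 2 fails on measure at most $25\Lambda M^2\Omega$. The set $\mathcal B=\{|N_{ab}|>|G_{ab}|\}$ has $\Pi_1(\mathcal B)\le\Omega$. Hence condition 3 fails on measure at most $4\Omega+16\eta B$, and (22) controls condition 4. Altogether,

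$$\Pi_R(\text{good})\ge\frac{c_1}{2M}-8\theta(p)-\frac8p\,\theta(q)-C_{p,q}(\Omega+\eta B). \tag{26}$$

For a good triple of positive weight, put $w=|N_{bl}G_{la}|$. Conditions 1 and 4 and (20) give

$$|\tau|w\le M\sqrt{\kappa_{al}m_am_b}\le\Lambda|G_{ba}|.$$

By conditions 2 and 3, the increment $\delta G_{ba}$ and the first and third terms of $\delta N_{ba}$ in (24) each have modulus at most $|\tau|w/(25\Lambda)$. In particular $|\delta N_{ba}|\le2\Lambda|G_{ba}|$. Using $\delta Z=G\,\delta N+\delta G\,(N+\delta N)$ entrywise, we get

$$\big|\delta Z_{ba}+\bar\tau G_{ba}N_{bl}\bar G_{la}\big|\le\tfrac15|\tau|w|G_{ba}|,\qquad|Z'_{ba}|\le3\Lambda P_{ba}.$$

By (4), every real component of the term proportional to $\bar\tau$ has $L^2(\nu)$ norm $w|G_{ba}|/\sqrt{2m_l}$. Since $2^{-1/2}-1/5>1/2$, the integral in (25) is at least $w^2/(24\Lambda m_l)$. Therefore

$$\mathcal P\ge\frac{\Pi_R(\text{good})}{24\Lambda M^2}.$$

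By (18) we can choose first $p$ and then $q$ so that the two $\theta$ terms in (26) together have mean at most $c_1/(4M)$ for small $h$. Now average (25), using $\langle\eta\dot\Omega\rangle\to0$ and $\langle\eta B\rangle\to0$. This proves (23).

*Step 6: counting sites gives the exponent.* Let $r\ge1$ and $0<\varepsilon<1$. Treat separately the pairs with $|a-b|_\infty>r/\sqrt\eta$ and those with $m_a>r$. For each $a$, at most $27r^3\eta^{-3/2}$ sites $b$ remain. Hence

$$\Pi_1\{\kappa<\varepsilon\sqrt\eta\}\le\frac{3\Sigma}{r^2}+\Pi_1\{m_a>r\}+27\varepsilon r^4\bar m.$$

By (15), this tends to zero with $\varepsilon$, uniformly in $\eta$. Split $\Omega$ according to whether $\kappa<\varepsilon\sqrt\eta$. The Cauchy–Schwarz inequality and (11) give

$$\Omega\le\big(\Sigma\,\Pi_1\{\kappa<\varepsilon\sqrt\eta\}\big)^{1/2}+2\big(\bar m\,\eta^{3/2}Q/\varepsilon\big)^{1/2}+2(\bar m\eta B)^{1/2}.$$

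For small fixed $\varepsilon$, (23) therefore implies

$$\liminf_{h\to0}\,\langle\eta^{3/2}Q\rangle>0. \tag{27}$$

Insert (12) into the integral in (14), and keep only $h\le y\le h^s$ and $2y\le\eta\le8y$. The result is at least $(3\sqrt2)^{-1}\int_h^{h^s}y^{3/2}Q\,dy/y$, so (14) follows. Also, (12) and (27) give $\Delta(2h^s)\ge\sqrt h$ for small $h$. Since $s<1$ is arbitrary, the last assertion follows. ∎

**Proof of Theorem 1.** Let $F_0(\gamma)$ and $\bar\Delta(\eta,\gamma)$ be the energy averages of $\Sigma_0$ and $\Delta$, formed as in (3). Then

$$F(\eta,\gamma-\eta)=F_0(\gamma)+\bar\Delta(\eta,\gamma).$$

Both terms are nonnegative and locally bounded in $\gamma$, and $\bar\Delta$ is nondecreasing in $\eta$. By (8),

$$F_0(\gamma+\eta)\le F(\eta,\gamma)\le F(\eta+y,\gamma-y)\qquad(0<y<\gamma).$$

Let $\eta\to0$ and then $y\to0$. This shows that $\sigma(0)=F_0(\gamma)$ at every Lebesgue point of $F_0$.

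Let $\Gamma$ be the set of $\gamma$ for which $F_0(\gamma)>0$ and $\bar\Delta(\cdot,\gamma)$ satisfies (14). By Theorem 2 and Fatou's lemma, $\Gamma$ contains every $\gamma$ whose metallic energies have positive measure.

Suppose (13) fails on a subset of $\Gamma$ of positive measure. By (3) and Egorov's theorem there is a compact set $\Gamma'\subset\Gamma$ of positive measure such that

$$F(y,\gamma)\le F_0(\gamma)+e(y)\sqrt y\qquad(y>0,\ \gamma\in\Gamma'),$$

where $e\ge0$ is bounded and $e(y)\to0$ as $y\to0$. Let $\gamma_0<\dots<\gamma_n$ be the points of $\Gamma'\cap(u+\eta\mathbb Z)$, with gaps $k_i\eta$. Then

$$\bar\Delta(\eta,\gamma_i)\le F(k_i\eta,\gamma_{i-1})-F_0(\gamma_i)\le F_0(\gamma_{i-1})-F_0(\gamma_i)+e(k_i\eta)\sqrt{k_i\eta}.$$

The differences of $F_0$ telescope. The remaining terms sum to $o(\eta^{-1/2})$, because $\sum_ik_i\eta$ is bounded and $\sup_{k\ge1}e(k\eta)/\sqrt k\to0$. Integrating over $u\in[0,\eta)$ gives

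$$\int_{\Gamma'}\bar\Delta(\eta,\gamma)\,d\gamma=o(\sqrt\eta).$$

By Fatou's lemma this contradicts (14) on $\Gamma'$. Thus (13) holds.

Under the hypothesis of (a), $\sigma_\eta-\sigma(0)\sim C(2\eta)^\alpha/\cos(\pi\alpha/2)$ for $\alpha<1$. For $\alpha\ge1$ the difference is $O(\eta\log(1/\eta))$. So (13) forces $\alpha\le1/2$ and $C>0$.

If (b) failed, the negative part of $\mathcal C$ would be $o(t^{-3/2})$. Since $\sigma_\eta$ is bounded, $\mathcal C$ would then be integrable, and (2) would give

$$\sigma_\eta-\sigma(0)=-\frac1\pi\int_0^\infty(1-e^{-2\eta t})\,\mathcal C(t)\,dt\le o(\sqrt\eta).$$

This contradicts (13). ∎

The same proof applies at $T=0$ if $\mu$ is averaged smoothly over an arbitrarily narrow window of metallic energies. Time-reversal symmetry enters through $P_{ab}=P_{ba}$, which makes the right side of (8) a square. Without that symmetry, perturbation theory predicts the weaker correction $|\omega|$ [17].

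A heuristic check, which is not part of the proof, indicates that the exponent is sharp. Replace $m_a$ by $\bar m$, and $P$ by the diffusion propagator with Fourier transform $2\bar m/(2\eta+Dk^2)$, where $D=\Sigma_0/\bar m$. Replace $|\tilde A|^2$ by $\Sigma_0\,P*P/\bar m^2$, and set $\dot B=Q$ with $\kappa\ll1$. Then (9) gives $\Delta=(4\pi)^{-1}\sqrt{2\eta/D}$, the perturbative result [3] including its coefficient.

We have not proved a matching upper bound, nor treated the pure box case $\gamma=0$. We have also taken (M1) and (M2) as the definition of the metal. They are reported for weak box disorder in [6,7], while for $\gamma>0$ the evidence we rely on for a metallic phase is numerical [10]. Within that phase, and for almost every $\gamma>0$, a smooth Drude maximum at $\omega=0$ or a fitted exponent above $1/2$ can only be an effect of finite size or finite frequency.
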